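\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{esint}
\usepackage[colorlinks=true, linkcolor=black, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemme}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title{A short derivation of the continuous model and of the wall law \\
for a suspension sedimenting near a wall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider rigid spheres settling in a Stokes flow along a vertical wall.
G\'erard-Varet and Mecherbet estimated the distance between this flow and a
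continuous model, by means of Stokeslets adapted to the half-space. We prove their
estimate, under a weaker separation assumption, from one Hilbert space identity and
two elementary lemmas. No Green function and no single-particle solution is needed.
We also obtain their expansion in the width of the depletion layer, and their Navier
wall law, by applying Taylor's formula to an explicit Fourier multiplier.
\end{abstract}

\section{Introduction}

A suspension that settles along a wall is usually separated from it by a thin layer
of clear fluid, and seems to slip on this layer. A mathematical account of this effect
was given by G\'erard-Varet and Mecherbet \cite{GVM}, for the following model. The
fluid and the particles fill the half-space $\Omega^\eps = (-\eps,+\infty)\times\R^2$.
The particles are balls $B_i = B(X_i,R)$, $1\le i\le N$, with centers in
$\overline{\Omega^0} = [0,+\infty)\times \R^2$, and $\cB$ denotes their union. In
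dimensionless form, the velocity $u = u^{N,\eps}$ is the finite energy solution of
\begin{equation}\label{micro}
\begin{aligned}
-\Delta u + \na p & = f, \qquad \dv u = 0 \quad \text{in } \Omega^\eps\setminus\overline{\cB}, \\
u\vert_{\pa\Omega^\eps} & = 0, \qquad D(u) = 0 \quad \text{in } \cB, \\
\int_{\pa B_i}\sigma(u,p)n & = -\frac1N e, \qquad
\int_{\pa B_i}\sigma(u,p)n\times(x-X_i) = 0, \quad 1\le i\le N.
\end{aligned}
\end{equation}
Here $D(u)$ is the symmetric gradient, $\sigma(u,p) = 2D(u)-pI$, the normal $n$ points
into the particles, $e = (0,0,1)^t$, and $f\in L^1(\Omega^\eps)\cap L^\infty(\Omega^\eps)$.

Two lines of work on such systems are relevant here.
\begin{itemize}
\item Mean field limits in the whole space were derived in \cite{Hof18,Mec19,HS21}.
They call for pointwise information, which is obtained by superposing flows around
single particles.
\item For frozen configurations, averaged quantities can be reached through energy
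estimates. This is the case of the effective viscosity \cite{GVH} and of the mean
settling speed \cite{DG22,HH}. See \cite{DG26} for recent work on the latter.
\end{itemize}
The paper \cite{GVM} carries the first approach over to the half-space. Our purpose is
to show that the tools of the second one give the same result with much less work.

We set $\phi = NR^3$, which is the volume fraction up to a constant, and we make the
following assumptions.
\begin{itemize}
\item The density $\rho$, to be compared with $\rho^N = \frac1N\sum_i\delta_{X_i}$, is
bounded and has compact support in $\overline{\Omega^0}$.
\item For some $\theta>1$,
\begin{equation}\label{H1}
\eps>\theta R, \qquad d_{\min} := \min_{i\neq j}|X_i-X_j|\ge 2\theta R.
\end{equation}
Thus the balls $\tilde B_i = B(X_i,\theta R)$ are disjoint subsets of $\Omega^\eps$.
\item For some $M\ge1$,
\begin{equation}\label{H2}
\text{every open ball of radius $N^{-1/3}$ contains at most $M$ of the centers $X_i$.}
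\end{equation}
\end{itemize}
In \cite{GVM}, the last assumption is replaced by $d_{\min}\ge cN^{-1/3}$. By comparison
of volumes, this implies \eqref{H2} with $M = (1+2/c)^3$. As in that paper, there are
two steps.

\paragraph{Step 1: the continuous model.}
For $\eps\ge0$, let $u^\eps$ be the finite energy solution of
\begin{equation}\label{cont}
-\Delta u^\eps+\na p^\eps = f-\rho e, \quad \dv u^\eps = 0 \quad\text{in } \Omega^\eps,
\qquad u^\eps\vert_{\pa\Omega^\eps} = 0.
\end{equation}
The main result, proved in Section \ref{sec_approx}, contains
\cite[Theorem 1.1]{GVM}.\footnote{Numbers refer to the arXiv version of \cite{GVM}, where
$\phi = NR^3$ is misprinted as $RN^3$, and where the dependence of $C$ on $f$ and $c$ is
left implicit.}

\begin{thm}\label{thm1}
Assume \eqref{H1} and \eqref{H2}. Let $1<q<3/2$, $q' = q/(q-1)$, and let
$Q\subset\overline{\Omega^\eps}$ have finite measure. Then
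\begin{equation}\label{main_estimate}
\|u^{N,\eps}-u^\eps\|_{L^q(Q)}\le C\Big(\phi+R+\|\rho^N-\rho\|_{(W^{2,q'}(\Omega^0))^*}\Big),
\end{equation}
where $C$ depends only on $q$, $|Q|$, $\theta$, $M$ and $\|f\|_{L^1\cap L^\infty}$.
If $\rho$ is a probability density, the same holds with the Wasserstein distance
$W_1(\rho^N,\rho)$ in place of the dual norm.
\end{thm}

The proof in \cite{GVM} starts from the explicit Green function of the half-space. It
builds the flow around one sphere near the wall, establishes its far field expansion,
bounds the pair interactions, and goes through two intermediate velocities with three
duality arguments. Here, we write $u^{N,\eps}$ as the orthogonal projection of a
particle-free flow on the fields that are rigid in the particles. When $u^{N,\eps}$ is
tested against a function, the error due to the projection is a product of two distances
to the space of such fields. One is $O(\phi^{1/2})$, the other is
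$O(\phi^{1/2}+(NR)^{-1/2})$, and
$$ \phi^{1/2}\big(\phi^{1/2}+(NR)^{-1/2}\big) = \phi+R. $$
Besides Sobolev inequalities, the only outside result is the classical $L^s$ estimate for
the Stokes problem without particles, on which \cite{GVM} relies as well.

The ingredients have all appeared before, and our contribution is to see that together
they yield \eqref{main_estimate}. The description by projections goes back to Luke
\cite{Luke}, see also \cite{Hof21,DG22}. The gain of a factor $\phi^{1/2}$ by duality is
an instance of the Aubin--Nitsche argument. It was used for suspensions in
\cite{GVM22,GVH}, and is also present in \cite{GVM}. The spreading of the weight of each
particle over a cell of size $N^{-1/3}$, controlled by the Poincar\'e--Sobolev
inequality, is due to Hillairet and H\"ofer \cite[Section 2.1]{HH}, in their study of the
mean settling speed. We prove below everything that we use from these works.

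\paragraph{Step 2: the wall law.}
The second step compares $u^\eps$ with flows set in $\Omega^0$. The next two statements
are \cite[Theorem 1.2 and Corollary 1.3]{GVM}. The data need not vanish at $x_1=0$, and
are extended by zero to $x_1<0$.

\begin{thm}\label{thm2}
Let $f$ and $\rho$ be smooth on $\overline{\Omega^0}$, with compact support. There are
fields $u^1,u^2,\dots$, independent of $\eps$, such that for all $m\in\N$
$$ \Big\|\na\Big(u^\eps-\sum_{j=0}^m\eps^ju^j\Big)\Big\|_{L^2(\Omega^0)}\le C_m\,\eps^{m+1}, $$
where $u^0$ is the solution of \eqref{cont} for $\eps=0$. For $j\ge1$, $u^j$ solves the
homogeneous Stokes equation in $\Omega^0$, with Dirichlet data given explicitly in terms
of the lowest order profile $(u^0,p^0)$. In particular,
$u^1 = (0,\pa_1u^0_2,\pa_1u^0_3)$ on $\pa\Omega^0$.
\end{thm}

\begin{coro}\label{coro}
Under the same assumptions, the finite energy solution $u^S$ of
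\begin{equation}\label{navier}
-\Delta u^S+\na p^S = f-\rho e, \quad \dv u^S = 0 \quad\text{in } \Omega^0,
\qquad u^S = \eps\,(0,\pa_1u^S_2,\pa_1u^S_3) \quad\text{on } \pa\Omega^0
\end{equation}
satisfies $\|\na(u^\eps-u^S)\|_{L^2(\Omega^0)}\le C\eps^2$.
\end{coro}

The original proof constructs interior and boundary layer profiles by induction, corrects
the divergence of their sum, and estimates the remainder. In Section \ref{sec_wall}, which
is independent of Step 1, we compute $u^\eps$ exactly and expand the result. The formula
comes from correcting a whole space flow through the Fourier transform along the wall, a
classical device used for instance by Blake \cite{Blake}.

\section{Stokes problem on the half-space: regularity and rigid fields}\label{sec_stokes}

If $O$ is a half-space or $\R^3$, we set
$\dot H^1(O) = \{v\in L^6(O),\ \na v\in L^2(O)\}$, with norm $\|\na v\|_{L^2(O)}$. Let $V$
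be the Hilbert space of divergence-free fields in $\dot H^1(\Omega^\eps)$ that vanish on
$\pa\Omega^\eps$, with
$$ (v,w) = \int\na v:\na w = 2\int D(v):D(w), \qquad \|v\| = (v,v)^{1/2}. $$
Elements of $V$ are extended by zero to $\R^3$. For $g\in L^{6/5}$, we define $Sg\in V$ by
$$ (Sg,v) = \int g\cdot v \quad\text{for all } v\in V, $$
so that $u^\eps = S(f-\rho e)$. We shall use the following classical estimate, see
\cite[Section IV.3]{Galdi}: if $1<s<\infty$ and $g\in L^{6/5}\cap L^s$, then
\begin{equation}\label{Ls}
\|\na^2Sg\|_{L^s(\Omega^\eps)}\le C_s\|g\|_{L^s(\Omega^\eps)}.
\end{equation}
By translation, $C_s$ does not depend on $\eps$. We apply \eqref{Ls} with $s = q'>3$, and
with the exponent $s\in(1,3/2)$ given by $\frac1s = \frac1{q'}+\frac23$. For the latter,
two applications of the Sobolev inequality give $\|Sg\|_{L^{q'}}\le C\|g\|_{L^s}$; no
additive constant appears, as $\na Sg\in L^2$ and $Sg\in L^6$. Together with the embedding
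of $W^{2,q'}$ into $C^1$, this shows that $Sg\in C^1(\overline{\Omega^\eps})$ and
\begin{equation}\label{reg}
\|Sg\|_{W^{2,q'}(\Omega^\eps)}+\|Sg\|_{W^{1,\infty}(\Omega^\eps)}\le C_q\|g\|_{L^1\cap L^{q'}}.
\end{equation}

We now bring in the particles. Let $V_N = \{v\in V,\ D(v) = 0 \text{ in } \cB\}$, let $P$
be the orthogonal projection of $V$ onto this closed subspace, and let $T = I-P$. Thus
$\|Tw\|$ is the distance from $w$ to $V_N$. The weak formulation of \eqref{micro} is:
$u^{N,\eps}\in V_N$ and
$$ (u^{N,\eps},v) = \int_{\Omega^\eps\setminus\cB}f\cdot v-\frac1N\sum_ie\cdot v(X_i)
\quad\text{for all } v\in V_N. $$
A rigid field on $B_i$ has mean value $v(X_i)$. Hence the right-hand side is
$\int g^N\cdot v$, where
$$ g^N = f1_{\Omega^\eps\setminus\cB}-\rho^N_R\,e, \qquad
\rho^N_r = \frac1N\sum_i\frac{1_{B(X_i,r)}}{|B(X_i,r)|}. $$
In other words,
\begin{equation}\label{proj}
u^{N,\eps} = PSg^N = Sg^N-TSg^N.
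\end{equation}
The first lemma says that a Lipschitz field can be made rigid at a small cost.

\begin{lemme}\label{lem_rigid}
Assume \eqref{H1}. For all $w\in V\cap C^1(\overline{\Omega^\eps})$,
$$ \|Tw\|\le C_\theta\,\phi^{1/2}\,\|\na w\|_{L^\infty(\cup_i\tilde B_i)}. $$
\end{lemme}

\begin{proof}
Let $L = \|\na w\|_{L^\infty(\cup_i\tilde B_i)}$. Fix $i$ and take $X_i$ as the origin. On
$\tilde B_i$, we set
$$ \tilde w = w-w(0), \qquad a(x) = \int_0^1\tilde w(tx)\times tx\,dt. $$
As $\tilde w$ is divergence-free,
$\curl a(x) = \int_0^1\frac{d}{dt}\big(t^2\tilde w(tx)\big)dt = \tilde w(x)$. Moreover,
$|\tilde w|+|\na a|\le C_\theta LR$ and $|a|\le C_\theta LR^2$. Take
$\chi\in C^\infty_c(\tilde B_i)$ with $\chi = 1$ on $B_i$ and
$|\na^j\chi|\le C_\theta R^{-j}$ for $j\le2$. The field
$$ z_i = \curl(\chi a) = \chi\tilde w+\na\chi\times a $$
is divergence-free, is supported in $\tilde B_i$, equals $w-w(X_i)$ on $B_i$, and satisfies
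$|\na z_i|\le C_\theta L$. Since the $\tilde B_i$ are disjoint subsets of $\Omega^\eps$, the
field $w-\sum_iz_i$ belongs to $V$ and is constant on each $B_i$. It is therefore in $V_N$,
and $\|Tw\|^2\le\sum_i\|z_i\|^2\le C_\theta L^2NR^3$.
\end{proof}

\section{Approximation of the velocity field}\label{sec_approx}

This section contains the proof of Theorem \ref{thm1}. Constants $C$ depend only on the
quantities listed in its statement.

\subsection{From $\rho^N_R$ to a bounded density}

The force $g^N$ has size $1/\phi$ in the particles, so that \eqref{reg} is of no direct use
for $Sg^N$. We first spread the weights over balls of radius $d = \max(R,N^{-1/3})$.

\begin{lemme}\label{lem_spread}
Assume \eqref{H1} and \eqref{H2}. Then $\|TSg^N\|\le C\big(\phi^{1/2}+(NR)^{-1/2}\big)$.
\end{lemme}

\begin{proof}
Each point lies in at most $M$ of the balls $B'_i = B(X_i,d)$. This follows from \eqref{H1}
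if $d = R$, and from \eqref{H2} otherwise. We split
$$ g^N = g_1+g_2, \qquad g_1 = f1_{\Omega^\eps\setminus\cB}-\rho^N_d\,e,
\qquad g_2 = (\rho^N_d-\rho^N_R)\,e. $$
As $\int\rho^N_d = 1$ and $0\le\rho^N_d\le M$, we have $\|g_1\|_{L^1\cap L^{q'}}\le C$. By
\eqref{reg} and Lemma \ref{lem_rigid}, $\|TSg_1\|\le C\phi^{1/2}$.

For $g_2$, let $v\in V$. The ball $B'_i$ may cross the wall, which does no harm as $v$ is
extended by zero. H\"older's inequality on $B_i\subset B'_i$ and the Poincar\'e--Sobolev
inequality on $B'_i$, whose constant is scale invariant, give
$$ \Big|\fint_{B_i}v-\fint_{B'_i}v\Big|
\le|B_i|^{-1/6}\Big\|v-\fint_{B'_i}v\Big\|_{L^6(B'_i)}
\le CR^{-1/2}\|\na v\|_{L^2(B'_i)}. $$
Averaging over $i$ and using the Cauchy--Schwarz inequality, we find
$$ |(Sg_2,v)| = \Big|\int g_2\cdot v\Big|
\le CR^{-1/2}\Big(\frac1N\sum_i\|\na v\|^2_{L^2(B'_i)}\Big)^{1/2}
\le C\Big(\frac{M}{NR}\Big)^{1/2}\|v\|. $$
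Hence $\|TSg_2\|\le\|Sg_2\|\le C(NR)^{-1/2}$.
\end{proof}

\subsection{From $u^{N,\eps}$ to $u^\eps$: proof of Theorem \ref{thm1}}

Let $\psi$ vanish outside $Q$, with $\|\psi\|_{L^{q'}} = 1$, and let $w = S\psi$. Since
$\|\psi\|_{L^1}\le|Q|^{1/q}$, estimate \eqref{reg} and Lemma \ref{lem_rigid} yield
\begin{equation}\label{test}
\|w\|_{W^{2,q'}(\Omega^\eps)}+\|w\|_{W^{1,\infty}(\Omega^\eps)}\le C,
\qquad \|Tw\|\le C\phi^{1/2}.
\end{equation}
Let $g = f-\rho e$. By \eqref{proj}, and because $T$ is an orthogonal projection,
\begin{equation}\label{identity}
\int_Q(u^{N,\eps}-u^\eps)\cdot\psi = (Sg^N-Sg-TSg^N,\,w)
= \int(g^N-g)\cdot w-(TSg^N,\,Tw).
\end{equation}
By Lemma \ref{lem_spread} and \eqref{test}, the last term satisfies
$$ |(TSg^N,Tw)|\le C\big(\phi^{1/2}+(NR)^{-1/2}\big)\phi^{1/2} = C(\phi+R). $$
The other term is
$$ \int(g^N-g)\cdot w = -\int_{\cB}f\cdot w
-\frac1N\sum_i\fint_{B_i}\big(w_3-w_3(X_i)\big)-\langle\rho^N-\rho,\,w_3\rangle. $$
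By \eqref{test}, these three contributions are bounded by $C\phi$, $CR$ and
$C\|\rho^N-\rho\|_{(W^{2,q'}(\Omega^0))^*}$ respectively. If $\rho$ is a probability density,
the third one is also at most $\|\na w\|_{L^\infty}W_1(\rho^N,\rho)$. Taking the supremum over
$\psi$ ends the proof. \qed

\section{The continuous model and its wall law}\label{sec_wall}

We turn to Theorem \ref{thm2} and Corollary \ref{coro}. We write $v = (v_1,v')$ for vectors,
and $\hat v$ for the Fourier transform in $x' = (x_2,x_3)$, with dual variable
$\xi\in\R^2$. Let
$$ k = |\xi|, \qquad \zeta = \begin{pmatrix}-k\\ i\xi\end{pmatrix}, \qquad
A = \frac{\zeta\zeta^t}{k}, \qquad \Lambda = kI+\frac{\xi\xi^t}{k}. $$
The dot product is bilinear, so that $\zeta\cdot\zeta = 0$. The real symmetric $2\times2$
matrix $\Lambda$ has eigenvalues $k$ and $2k$, and
\begin{equation}\label{block}
kI-A = \begin{pmatrix}0&i\xi^t\\ i\xi&\Lambda\end{pmatrix}.
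\end{equation}
Traces of fields in $\dot H^1(\Omega^0)$ belong to $\dot H^{1/2}(\R^2)$, which is normed by
$\|k^{1/2}\hat b\|_{L^2}$.

\subsection{An exact formula}

For $b\in\dot H^{1/2}(\R^2)$, let $Eb\in\dot H^1(\Omega^0)$ be the unique solution of the
homogeneous Stokes equation with trace $b$, and $\pi\in L^2(\Omega^0)$ its pressure. Then
\begin{equation}\label{right}
\widehat{Eb} = e^{-kx_1}(I+x_1A)\hat b, \qquad \hat\pi = -2e^{-kx_1}\,\zeta\cdot\hat b,
\qquad x_1>0.
\end{equation}
Indeed, the field defined by this formula has trace $b$, the transform of its divergence is
$e^{-kx_1}(1+\zeta_1/k)\,\zeta\cdot\hat b = 0$, and
$(\pa_1^2-k^2)\widehat{Eb} = -2ke^{-kx_1}A\hat b = \zeta\hat\pi = \widehat{\na\pi}$.
Integration in $x_1$ gives
\begin{equation}\label{Ebound}
\|\na Eb\|_{L^2(\Omega^0)}\le C\|k^{1/2}\hat b\|_{L^2}.
\end{equation}

Let $(U,\Pi)\in\dot H^1(\R^3)\times L^2(\R^3)$ solve the Stokes equation in the whole space,
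with force $g = f-\rho e$, and let $h = U\vert_{x_1=0}$. These objects do not depend on
$\eps$. All derivatives of $g$ with respect to $x'$ are in $L^{6/5}(\R^3)$. The corresponding
derivatives of $U$ are therefore in $\dot H^1(\R^3)$, whence
\begin{equation}\label{hreg}
\|k^{j+1/2}\hat h\|_{L^2}<\infty \quad\text{for all } j\in\N.
\end{equation}
The force vanishes for $x_1<0$, so that $(U,\Pi)$ is given there by the mirror image of
\eqref{right}. As the reflection in the plane $x_1=0$ maps $\zeta$ to $-\bar\zeta$, this reads
\begin{equation}\label{left}
\hat U = e^{kx_1}(I-x_1\bar A)\hat h, \qquad \hat\Pi = 2e^{kx_1}\,\bar\zeta\cdot\hat h,
\qquad x_1<0.
\end{equation}

\begin{prop}\label{prop_exact}
For all $\eps\ge0$, one has $u^\eps = U-Eh^\eps$ in $\Omega^0$, where
$$ \widehat{h^\eps}(\xi) = \Gamma(\eps,\xi)\hat h(\xi), \qquad
\Gamma(\eps,\xi) = e^{-2\eps k}(I+\eps A)(I+\eps\bar A). $$
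\end{prop}

\begin{proof}
The field $U-u^\eps$ solves the homogeneous Stokes equation in $\Omega^\eps$. By
\eqref{left}, its trace on $x_1 = -\eps$ has Fourier transform
$e^{-\eps k}(I+\eps\bar A)\hat h$. By \eqref{right}, translated to $\Omega^\eps$, its trace on
$x_1=0$ is obtained through multiplication by $e^{-\eps k}(I+\eps A)$. This trace is thus
$h^\eps$, and $U-u^\eps = Eh^\eps$ in $\Omega^0$.
\end{proof}

\subsection{Asymptotic expansion: proof of Theorem \ref{thm2}}

We have $\Gamma(\eps,\xi) = \Gamma(\eps k,\xi/k)$. For $|\omega|=1$, the function
$t\mapsto\Gamma(t,\omega)$ is $e^{-2t}$ times a quadratic polynomial with bounded
coefficients. Hence $|\pa_\eps^j\Gamma(\eps,\xi)|\le C_jk^j$ for all $\eps\ge0$ and $j\in\N$.
For $j\ge1$, we define
\begin{equation}\label{profiles}
u^j = Eb^j, \qquad \widehat{b^j} = -\frac1{j!}\,\pa_\eps^j\Gamma(0,\xi)\,\hat h.
\end{equation}
Proposition \ref{prop_exact}, Taylor's formula and \eqref{Ebound} give
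$$ \Big\|\na\Big(u^\eps-\sum_{j=0}^m\eps^ju^j\Big)\Big\|_{L^2(\Omega^0)}
\le C_m\,\eps^{m+1}\|k^{m+3/2}\hat h\|_{L^2}, $$
and the last norm is finite by \eqref{hreg}.

It remains to express the data $b^j$ through $(u^0,p^0)$. As $g\in L^2(\R^3)$, both $\na U$
and $\Pi$ are in $H^1(\R^3)$, so their traces on $x_1=0$ can be read from \eqref{left}. Since
$u^0 = U-Eh$, we deduce from \eqref{block} and \eqref{right} that on $x_1=0$
\begin{equation}\label{wall}
\widehat{\pa_1u^0} = (2kI-A-\bar A)\hat h = (0,\,2\Lambda\hat h'), \qquad
\widehat{p^0} = 2(\bar\zeta+\zeta)\cdot\hat h = -4k\hat h_1.
\end{equation}
These relations determine $h$, and then every $b^j$ by \eqref{profiles}, from the traces of
$\pa_1u^0$ and $p^0$. Finally, $-\pa_\eps\Gamma(0,\xi) = 2kI-A-\bar A$, so that
$b^1 = \pa_1u^0 = (0,\pa_1u^0_2,\pa_1u^0_3)$ on $\pa\Omega^0$. \qed

\subsection{Navier wall law: proof of Corollary \ref{coro}}

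The finite energy solutions of the two equations in \eqref{navier} are the fields $u^0+Eb$,
with $b\in\dot H^{1/2}(\R^2)$. The trace of $\pa_1Eb$ has Fourier transform $(A-kI)\hat b$. By
\eqref{block} and \eqref{wall}, the boundary condition in \eqref{navier} is equivalent to
$$ b_1 = 0, \qquad \hat b' = \eps\big(2\Lambda\hat h'-\Lambda\hat b'\big). $$
Its unique solution is $\hat b' = 2\eps(I+\eps\Lambda)^{-1}\Lambda\hat h'$. As
$\widehat{b^1} = (0,2\Lambda\hat h')$, it satisfies
$$ |\hat b-\eps\widehat{b^1}| = \eps|\Lambda\hat b'|\le8\eps^2k^2|\hat h|. $$
By \eqref{Ebound} and \eqref{hreg}, $\|\na(u^S-u^0-\eps u^1)\|_{L^2(\Omega^0)}\le C\eps^2$. We
conclude by Theorem \ref{thm2} with $m=1$. \qed

\section{Final comments}\label{sec_comments}

\subsection{Apparent slip}

The constant in Theorem \ref{thm1} does not depend on $\eps$, and $\dot H^1(\Omega^0)$ embeds
into $L^q(Q)$ when $Q\subset\Omega^0$ has finite measure. For smooth data, the two steps
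therefore combine into
$$ \|u^{N,\eps}-u^S\|_{L^q(Q)}\le
C\Big(\eps^2+\phi+R+\|\rho^N-\rho\|_{(W^{2,q'}(\Omega^0))^*}\Big). $$
This is the estimate on which the justification of apparent slip in \cite{GVM} rests.

\subsection{Other separation assumptions}

Assumption \eqref{H2} was used only in Lemma \ref{lem_spread}. Two alternatives to the bound
$d_{\min}\ge cN^{-1/3}$ are mentioned in \cite{GVM}, and both fit into the argument above.
\begin{itemize}
\item The first is $W_\infty(\rho^N,\rho)\le C_0N^{-1/3}$, together with
$d_{\min}\gtrsim N^{-1/2}$. The Wasserstein bound alone gives
$$ \rho^N\big(B(x,N^{-1/3})\big)\le\int_{B(x,(1+C_0)N^{-1/3})}\rho
\le\frac{4\pi}{3N}(1+C_0)^3\|\rho\|_{L^\infty}, $$
which is \eqref{H2}. Theorem \ref{thm1} thus applies under \eqref{H1}, and the condition
$d_{\min}\gtrsim N^{-1/2}$ can be dropped.
\item The second is $\frac1N\sum_{j\neq i}|X_i-X_j|^{-2}\le M$ for all $i$. For this variant
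only, we appeal to the classical bound $|\na_xG(x,y)|\le C|x-y|^{-2}$ on the Green function of
the half-space, which can be read from its explicit formula \cite{Blake}. If
$x\in\tilde B_i$ and $y\in B_j$ with $j\neq i$, then
$|x-y|\ge\frac{\theta-1}{2\theta}|X_i-X_j|$ by \eqref{H1}. Hence, for $x\in\tilde B_i$,
$$ |\na S(\rho^N_Re)(x)|\le C\int\frac{\rho^N_R(y)}{|x-y|^2}\,dy
\le C\Big(M+\frac1{NR^2}\Big). $$
Lemma \ref{lem_rigid} and \eqref{reg} then give
$\|TSg^N\|\le C\phi^{1/2}\big(1+(NR^2)^{-1}\big)$. The last term in \eqref{identity} is again
$O(\phi+R)$, and \eqref{main_estimate} follows as before.
\end{itemize}

\end{document}
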